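\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\QS}{\mathcal{QS}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\HQ}{\operatorname{HQ}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\hh}{\mathrm h}
\newcommand{\qq}{\mathrm q}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\epsilon}

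\begin{document}

\title[Pseudo-rotations and Steenrod squares via neck stretching]
{Pseudo-rotations and quantum Steenrod squares via neck stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D40, 53D45, 37J12}
\keywords{Pseudo-rotations, quantum Steenrod squares, Floer cohomology,
  holomorphic curves}

\begin{abstract}
  A closed monotone symplectic manifold can carry a non-degenerate
  Hamiltonian pseudo-rotation only if the quantum Steenrod square of its
  top degree class differs from the classical one. This theorem is due
  to \c Cineli--Ginzburg--G\"urel and to Shelukhin, and its known proofs
  go through equivariant Floer cohomology. We prove it using only the
  ordinary Floer complex. One neck-stretching argument gives a
  triangular system for the coefficients of the quantum Steenrod square,
  and for a pseudo-rotation the diagonal terms of this system are
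  invertible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The purpose of this paper is to give a simpler proof of a theorem
linking Hamiltonian pseudo-rotations with holomorphic spheres. The
theorem says that, on a closed monotone symplectic manifold with a
non-degenerate pseudo-rotation, the quantum Steenrod square of the top
degree class is deformed.

A pseudo-rotation is a Hamiltonian diffeomorphism which, in every
period, has no more periodic points than Floer theory forces it to have.
The model example is an irrational rotation of $S^2$, but the dynamics
can be far richer; see \cite{AK, GG:PR}. Manifolds admitting such maps
are believed to be rare. The Chance--McDuff conjecture predicts that
they have non-zero Gromov--Witten invariants; see \cite{CGG1} for
results of this kind.

The quantum Steenrod square $\QS$, proposed by Fukaya \cite{Fu} and
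developed by Wilkins \cite{Wi1}, is another count of holomorphic
spheres. Its value on the top degree class $\varpi$ of $M^{2n}$ has
classical part $\hh^{2n}\varpi$, and any further term forces a sphere
through each point of $M$. Shelukhin \cite{Sh1} showed that a
pseudo-rotation produces such a term when $M$ is monotone and satisfies
a Poincar\'e duality condition. That condition was removed by
\c Cineli, Ginzburg and G\"urel \cite{CGG2} for non-degenerate
pseudo-rotations, and by Shelukhin \cite{Sh2} for possibly degenerate
ones. Recently Bai, Shelukhin, Wilkins and Xu \cite{BSWX} extended the
result to all primes and all closed symplectic manifolds.

These proofs share a substantial foundation: the equivariant Floer
cohomology of an iterate, Seidel's equivariant pair-of-pants product
\cite{Se}, and Wilkins' equivariant PSS isomorphism together with its
compatibility with $\QS$, \cite{Wi2}. To this, \cite{CGG2} adds the
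collapse of a spectral sequence and Seidel's computation of the local
contribution of an orbit, \cite[Prop.\ 6.7]{Se}. The proof in
\cite{Sh1, Sh2} adds equivariant spectral invariants and their
comparison with the ordinary ones. None of these results is used here.

Instead, we take the spheres which define the coefficient
$\QS_m(\varpi)$ of $\hh^m$ and stretch them along three circles. This
gives an identity of the form
\[
  \QS_m(\varpi)=\Psi(\xi_m)+
  (\text{terms linear in }\xi_0,\ldots,\xi_{m-1}).
\]
Here $\Psi$ is the usual inverse PSS map, and the $\xi_j$ are ordinary
Floer cochains of the second iterate. Up to a small error, their action
is at least twice the spectral invariant of $\varpi$. For a
pseudo-rotation $\Psi$ is injective on cochains, so the system can be
solved one equation at a time. If $\QS(\varpi)=\hh^{2n}\varpi$, then
$\xi_0=\ldots=\xi_{2n-1}=0$ and $\xi_{2n}$ represents $\varpi$. Thus the
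spectral invariant at least doubles when the map is squared, and an
index count shows that this cannot go on forever.

The new point is that this one identity suffices. We never define an
equivariant differential, prove that an equivariant map is a chain map,
or show that it is independent of choices. Several ingredients are
borrowed. The moduli spaces are variants of those of Seidel and Wilkins,
and coupling the Floer equation to a gradient flow goes back to
\cite{Hu, Se}; see Remark \ref{rmk:dictionary}. The doubling inequality
was first obtained, by equivariant methods, in \cite{Sh1}. The
concluding index count is the one in \cite{Sh2}, which follows
\cite{GG:neg}.

\subsection{Main result: the Steenrod square of the top class}
We adopt the definition from \cite{CGG2}.

\begin{Definition}
  \label{def:PR}
  A \emph{pseudo-rotation} is a Hamiltonian diffeomorphism $\varphi$
  such that, for every $k\geq 1$, the iterate $\varphi^k$ is
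  non-degenerate and its Floer complex over $\F_2$ has zero
  differential.
\end{Definition}

\begin{Theorem}[\cite{CGG2, Sh2}]
  \label{thm:main}
  Let $(M^{2n},\omega)$ be a closed monotone symplectic manifold and let
  $\varpi$ be the generator of $\Ho^{2n}(M;\F_2)$. If $M$ carries a
  pseudo-rotation, then $\QS(\varpi)\neq \hh^{2n}\varpi$.
\end{Theorem}

\begin{Remark}
  The proof uses only the iterates $\varphi^k$ with $k$ a power of two,
  and shows that $\QS(\varpi)\not\equiv\hh^{2n}\varpi$ modulo
  $\hh^{2n+1}$. We do not treat the degenerate or non-monotone
  extensions from \cite{Sh2, BSWX}.
\end{Remark}

\section{Conventions and notation}
\label{sec:conv}
This section collects the standard facts on which the proof rests; see
\cite{HS, MS, PSS, Sa}.

The manifold $M$ is closed and connected, and
$[\omega]=\lambda c_1(TM)\neq 0$ on $\pi_2(M)$ with $\lambda>0$. Its
minimal Chern number is $N$. All coefficients and counts are in $\F_2$.
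We set $\HQ^*(M)=\Ho^*(M)\otimes\F_2[\qq,\qq^{-1}]$ with $|\qq|=2N$, and
deal only with homogeneous classes. A \emph{cycle} $Y$ is a smooth map
from a closed manifold to $M$. For $\beta\in\HQ^r(M)$, let
$\langle\beta,Y\rangle$ be the value on $Y$ of the component of $\beta$
in $\Ho^{\dim Y}(M)$, with the power of $\qq$ dropped. By Thom's theorem,
a basis of $\Ho_*(M)$ is represented by cycles. We fix such cycles; the
numbers $\langle\beta,Y\rangle$ then determine $\beta$.

Our sign convention is $i_{X_H}\omega=-dH$. We write $H^{\natural k}$ for
a 1-periodic Hamiltonian $H$ regarded as $k$-periodic. An \emph{orbit} of
a periodic Hamiltonian is a contractible closed trajectory of that
period. A capped orbit $\bx=(x,A)$ has action
$\CA(\bx)=-\int_A\omega+\int H_t(x(t))\,dt$ and Conley--Zehnder index
$\mu(\bx)$, which equals $n$ at a maximum of a small Morse function.
The cappings of $x$ are $\qq^l\bx$, $l\in\Z$, where
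\begin{equation}
  \label{eq:recap}
  \CA(\qq^l\bx)=\CA(\bx)+l\lambda N,\qquad
  \mu(\qq^l\bx)=\mu(\bx)+2lN .
\end{equation}
For iterates, $\CA(\bx^k)=k\CA(\bx)$. The mean index $\hmu$ satisfies
\begin{equation}
  \label{eq:mean}
  \hmu(\bx^k)=k\hmu(\bx),\qquad |\hmu(\bx)-\mu(\bx)|<n,
\end{equation}
the inequality holding for every non-degenerate orbit; see \cite{SZ}.

Fix a generic compatible almost complex structure $J$ and a generic
point $p\in M$. A \emph{perturbation} on a punctured sphere $\Sigma$ is
a one-form $K$ with values in $C^\infty(M)$. Far out on each cylindrical
end it must equal $H_t\,dt$ for some non-degenerate Hamiltonian $H$. A
\emph{solution} is a finite energy map $u\colon\Sigma\to M$ with
$(du-X_K)^{0,1}=0$. Its asymptotic orbits at $s=+\infty$ are
\emph{inputs}, and those at $s=-\infty$ are \emph{outputs}.

Let $\curv(K)$ be the integral over $\Sigma$ of the maximum over $M$ of
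the absolute value of the curvature of $K$. For $K=H_{s,t}\,dt$, the
curvature is $\partial_sH\,ds\wedge dt$. If $u$ has inputs $\bx_i$ and
one output $\by$, with the induced capping, then its energy satisfies
\begin{equation}
  \label{eq:energy}
  0\leq E(u)\leq \CA(\by)-\sum\CA(\bx_i)+\curv(K).
\end{equation}
When there are no punctures, $E(u)\leq\int u^*\omega+\curv(K)$. We need
the following analytic facts, for perturbations depending on finitely
many parameters. A solution is \emph{rigid} if the expected dimension,
parameters included, is zero.

\smallskip
\emph{Transversality.} Suppose that, near each parameter value, the
perturbation can be varied freely over some open subset of $\Sigma$.
Then, generically, the spaces of pairs (parameter, solution) with given
incidence conditions are regular, i.e., cut out transversely. Floer
cylinders of a generic Hamiltonian are regular too.

\smallskip
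\emph{Compactness.} A sequence of solutions with bounded energy has a
subsequence converging to a broken solution, possibly with additional
cylinders in the necks and with $J$-holomorphic bubbles. Expected
dimension is additive under breaking. By monotonicity, bubbling lowers
it by at least two. More precisely, one discards all bubbles except
those joining a marked point to its constraint, and replaces the latter
by a chain of simple spheres. What remains lies in a generically regular
space whose expected dimension is smaller by at least two.

\smallskip
\emph{Gluing.} Near a broken solution whose pieces are regular and
rigid, there is exactly one solution for each sufficiently large neck
length, and it is regular.

\smallskip
The Floer complex $\CF^*(H)$ is generated by capped orbits and graded by
$\mu$. Its differential raises the action. We have the PSS isomorphism
and its inverse,
\[
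  \Phi\colon\HQ^{*+n}(M)\to\HF^*(H),\qquad \Psi=\Phi^{-1}.
\]
A \emph{plane} is a solution on a once-punctured sphere with an output,
and a \emph{cap} is one with an input. The point opposite to the
puncture is the \emph{center}. For any generic perturbation, the count
of rigid planes with center at $p$ is a cocycle representing
$\Phi(\varpi)$. Likewise, $\langle\Psi(\cdot),Y\rangle$ is given by the
count of rigid caps with center on $Y$.

Call $H$ \emph{minimal} if it is non-degenerate and has exactly
$\dim\Ho^*(M)$ orbits. This condition is $C^2$-open. Comparing ranks
over $\F_2[\qq,\qq^{-1}]$, we see that for non-degenerate $H$ it is
equivalent to the vanishing of the Floer differential. In that case
$\CF^*(H)=\HF^*(H)$, so $\Phi(\varpi)$ is a non-empty sum of capped
orbits of index $n$. Let $c(H)$ be the least of their actions. This is
the usual spectral invariant of $\varpi$. Continuation maps commute with
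$\Phi$, and so, by \eqref{eq:energy}, $c(H)$ is independent of auxiliary
choices and
\[
  |c(H)-c(H')|\leq\int\max_M|H_t-H'_t|\,dt .
\]

\section{Preliminaries}
\label{sec:prelim}
We first recall the definition of $\QS(\varpi)$. We then describe the
pieces into which the spheres counted by $\QS$ break, and prove the
identity announced in the introduction. Pseudo-rotations play no role in
this section.

\subsection{Quantum Steenrod square}
\label{sec:QS}
Let $\tau$ be the involution $w\mapsto -w$ of $\CP^1$. A family of
perturbations $K_v$, parametrized by $v$ in the unit sphere
$S^m\subset\R^{m+1}$, is \emph{symmetric} if $K_{-v}=\tau^*K_v$. Given
such a family on $\CP^1$ and a cycle $Y$, let $\CM(K,Y)$ be the set of
pairs $(v,u)$, where $u$ is a solution for $K_v$ with
\[
  u(1)=u(-1)=p,\qquad u(\infty)\in Y,\qquad m+2c_1(u)+\dim Y-4n=0.
\]
The last condition says that $(v,u)$ is rigid. For a generic family this
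set is finite, and $(v,u)\mapsto(-v,u\circ\tau)$ is a free involution on
it. The quantum Steenrod square of $\varpi$ is
$\QS(\varpi)=\sum_m\hh^m\QS_m(\varpi)$, where
$\QS_m(\varpi)\in\HQ^{4n-m}(M)$ is given by
\begin{equation}
  \label{eq:QS}
  \langle\QS_m(\varpi),Y\rangle=\#\big(\CM(K,Y)/\Z_2\big).
\end{equation}

This is the definition from \cite[Sect.\ 4]{Wi1}, with transversality
achieved by an inhomogeneous term as in \cite{SW}. In \cite{Wi1} it is
the almost complex structure and the constraints that vary with $v$.
The choice is immaterial: two symmetric choices are joined by a
symmetric path, and a generic path gives a compact cobordism because
$S^m/\Z_2$ is a closed manifold. In particular, \eqref{eq:QS} holds for
every symmetric family such that $\CM(K,Y)$ is regular and no solution
with bubbles satisfies the same conditions.

\subsection{Planes, pants and caps}
\label{sec:pieces}
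Fix a generic 1-periodic Hamiltonian $H$ and $\eps>0$. On the pair of
pants $P=\CP^1\setminus\{1,-1,\infty\}$, define $s$ and $t$ by
\[
  \exp\big(-2\pi(s+it)\big)=1-w^2 .
\]
This presents $P$ as a branched double cover of $\R\times\R/\Z$ with
deck transformation $\tau$. The region $s>0$ consists of two
half-cylinders around $\pm1$, which $\tau$ interchanges. The region
$s<0$ is one half-cylinder around $\infty$. There $t$ lifts to $\R/2\Z$,
and $\tau$ acts by $t\mapsto t+1$. The perturbation $H_t\,dt$ on $P$ is
$\tau$-invariant and has zero curvature.

A regular Hamiltonian for the output end need not be invariant under
$t\mapsto t+1$, so we let it depend on the parameter. For
$v=(v_0,\ldots,v_{2n})\in S^{2n}$, let $\gamma_v(s)$ be the unit vector
in the direction of
\[
  \big(v_0,\ e^{-s}v_1,\ \ldots,\ e^{-2ns}v_{2n}\big).
\]
This is the anti-gradient flow of $\frac12\sum jv_j^2$, whose critical
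points are the coordinate vectors $\pm e_0,\ldots,\pm e_{2n}$. The flow
commutes with $v\mapsto-v$ and preserves the spheres
$S^0\subset\ldots\subset S^{2n}$. For $j\leq m\leq 2n$, set
\[
  U_j=\{v\in S^{2n}:\gamma_v(-\infty)=e_j\},\qquad
  V_j^m=\{v\in S^m:\gamma_v(+\infty)=e_j\}.
\]
These are open hemispheres of dimensions $j$ and $m-j$. In particular,
$V_m^m=\{e_m\}$.

Pick a generic 2-periodic Hamiltonian $G$ close to $H^{\natural 2}$, and
a family $G_v$, $v\in S^{2n}$, of 2-periodic Hamiltonians such that
\[
  G_{-v,t}=G_{v,t+1},\qquad
  G_v=G \text{ on fixed small neighborhoods of } e_0,\ldots,e_{2n}.
\]
Set $\Theta_v=G_{\gamma_v(s),t}\,dt$, a perturbation on
$\R\times\R/2\Z$. Next, choose
\begin{enumerate}
\item[(a)] a perturbation $K^+$ on
  $(\R\times\R/\Z)\cup\{s=+\infty\}$, equal to $H_t\,dt$ for $s\leq0$;
\item[(b)] a symmetric family $K_v$ on $P$, equal to $H_t\,dt$ for
  $s\geq1$ and to $\Theta_v$ for $s\leq-1$;
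\item[(c)] a symmetric family $K^-_v$ on
  $(\R\times\R/2\Z)\cup\{s=-\infty\}$, equal to $\Theta_v$ for $s\geq0$.
  Here $\tau$ is again $t\mapsto t+1$.
\end{enumerate}
The time that a flow line spends outside the fixed neighborhoods of the
critical points is uniformly bounded. Hence $\curv(K_v)$ and
$\curv(K_v^-)$ are bounded. Moreover, by taking $G$ and $G_v$ close to
$H^{\natural 2}$ and $K_v$ close to $H_t\,dt$, we can ensure that
\begin{equation}
  \label{eq:curv}
  \curv(K_v)<\eps\quad\text{for all } v.
\end{equation}

For generic choices, the following spaces are regular:
\begin{itemize}
\item planes for $K^+$ with center at $p$;
\item pairs $(v,u)$, where $v\in U_j$ and $u$ is a solution for $K_v$,
  which we call \emph{pants};
\item pairs $(v,u)$, where $v\in V_j^m$ and $u$ is a cap for $K_v^-$
  with center on $Y$;
\item pairs $(v,u)$, where $\gamma_v$ joins two given distinct critical
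  points and $u$ is a cylinder for $\Theta_v$.
\end{itemize}
Indeed, symmetry places no restriction on a variation supported near a
given $v$, because $v\neq-v$. In the first three cases we vary the
perturbation away from the ends. In the last case we vary $G_v$ near a
point of the flow line outside the fixed neighborhoods. The flow line
passes through that point once and misses its antipode, so $\Theta_v$
varies freely over a small open subset of the cylinder.

The expected dimensions of the first three spaces are
\begin{equation}
  \label{eq:dim}
  \begin{array}{ll}
    \mu(\bx)-n & \text{(planes)},\\[2pt]
    j+\mu(\by)-\mu(\bx_+)-\mu(\bx_-)-n & \text{(pants)},\\[2pt]
    (m-j)+2c_1(B)+\dim Y-\mu(\by)-n & \text{(caps)}.
  \end{array}
\end{equation}
Here $\bx$ and $\bx_\pm$ are capped orbits of $H$, $\by$ is a capped
orbit of $G$, and $B$ is the sphere formed by the cap and the capping of
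$\by$. The rigid parts of these spaces are finite. This follows from the
dimension count in the proof of Proposition \ref{prop:factor} below,
applied to a single piece. Counting rigid planes, pants and caps,
respectively, we obtain a cochain and linear maps
\begin{gather*}
  \xi\in\CF^n(H),\qquad
  \PP_j\colon\CF^n(H)\otimes\CF^n(H)\to\CF^{3n-j}(G),\\
  \Psi_j^m(\,\cdot\,;Y)\colon\CF^{3n-j}(G)\to\F_2 .
\end{gather*}
We need to know only three things about them. First, $\xi$ represents
$\Phi(\varpi)$. Second, by \eqref{eq:energy} and \eqref{eq:curv}, every
term $\by$ of $\PP_j(\bx_+\otimes\bx_-)$ satisfies
\begin{equation}
  \label{eq:action}
  \CA(\by)>\CA(\bx_+)+\CA(\bx_-)-\eps .
\end{equation}
Third, $V_m^m$ is a point, so $\Psi_m^m$ counts ordinary caps for $G$.
Hence, on cocycles,
\begin{equation}
  \label{eq:diagonal}
  \Psi_m^m(\,\cdot\,;Y)=\langle\Psi(\cdot),Y\rangle .
\end{equation}

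\subsection{Stretching the necks}
Set $\xi_j=\PP_j(\xi\otimes\xi)\in\CF^{3n-j}(G)$.

\begin{Proposition}
  \label{prop:factor}
  For $0\leq m\leq 2n$ and each of the chosen cycles $Y$,
  \begin{equation}
    \label{eq:factor}
    \langle\QS_m(\varpi),Y\rangle=\sum_{j=0}^m\Psi_j^m(\xi_j;Y).
  \end{equation}
\end{Proposition}

\begin{proof}
  For $R>1$ and $v\in S^m$, put $v'=\gamma_v(-R)$. Define a perturbation
  $K_v^R$ on $\CP^1$ by
  \[
    K_v^R=
    \begin{cases}
      K^+(s-R,t) & \text{on the two discs } s\geq R,\\
      K_v & \text{on the region } |s|\leq R,\\
      K^-_{v'}(s+R,t) & \text{on the disc } s\leq -R .
    \end{cases}
  \]
  Since $\gamma_{v'}(s+R)=\gamma_v(s)$, the three formulas fit together
  smoothly. The family is symmetric, and $\curv(K_v^R)$ is bounded
  uniformly in $R$ and $v$. We will compute the right-hand side of
  \eqref{eq:QS} for this family when $R$ is large.

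  Let $R_\nu\to\infty$ and $(v_\nu,u_\nu)\in\CM(K^{R_\nu},Y)$. The Chern
  number of $u_\nu$ is fixed. By monotonicity so is its symplectic area,
  and hence the energy is bounded. Pass to a subsequence. Then the flow
  segments $\gamma_{v_\nu}|_{[-R_\nu,0]}$ converge to a broken flow line
  with endpoints $v\in\pm U_j$ and $v'\in\pm V_l^m$, where $j\leq l$.
  The maps $u_\nu$ converge to a broken solution consisting of
  \begin{itemize}
  \item two planes, pants for $K_v$, and a cap for $K^-_{v'}$;
  \item one cylinder for each non-constant complete flow line in the
    broken flow line;
  \item possibly, non-trivial Floer cylinders for $H$, for $G$, or for
    the time shift of $G$;
  \item possibly, bubbles.
  \end{itemize}
  The pants carry $j$ parameters and the cap carries $m-l$. A cylinder
  whose flow line joins critical points of indices $a<b$ carries $b-a$.
  These numbers add up to $m$. Therefore the expected dimensions of the
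  pieces add up to zero if there are no bubbles, and to at most $-2$
  otherwise.

  On the other hand, by regularity every piece has non-negative expected
  dimension. For each of the cylinders listed it is at least one,
  because $\R$ acts freely by translating the map and the flow line
  together. It follows that there are no bubbles and no cylinders, and
  that the four remaining pieces are rigid. In particular, the flow line
  breaks exactly once, at one of the points $\pm e_j$ with $j\leq m$.
  The same argument applies when the $u_\nu$ themselves have bubbles,
  and shows that such solutions do not exist for large $R$.

  Conversely, consider two rigid planes, rigid pants with parameter in
  $U_j$, and a rigid cap with parameter in $V_j^m$, with matching
  asymptotic orbits. In the coordinates $z_i=v_i/v_j$, $i\neq j$, on the
  hemisphere $v_j>0$ of $S^m$, the flow is linear:
  \[
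    z_i(s)=e^{(j-i)s}z_i(0).
  \]
  A flow segment on $[-R,0]$ is thus determined by the values $z_i(0)$
  for $i<j$ and $z_i(-R)$ for $i>j$, which can be prescribed freely.
  These values form a point of $U_j\times V_j^m$. The remaining
  coordinates of the two endpoints are $O(e^{-R})$.

  Take $U_j\times V_j^m$ as the parameter space. Over any compact subset
  of it, $K^R$ equals $G_t\,dt$ on all but a bounded part of the output
  neck. On the rest of the sphere it converges, with all derivatives, to
  the perturbations of the four pieces. So the gluing theorem applies.
  For large $R$ it gives exactly one nearby element of $\CM(K^R,Y)$, and
  this element is regular. (The Chern number is the required one, as one
  sees by adding up \eqref{eq:dim}.) The same holds at $-e_j$ by
  symmetry.

  For large $R$, then, \eqref{eq:QS} applies to $K^R$, and
  $\CM(K^R,Y)$ is in bijection with the set of rigid four-piece
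  configurations. The involution exchanges those which break at $e_j$
  with those which break at $-e_j$, so it suffices to count the former.
  Their number is $\Psi_j^m\big(\PP_j(\xi\otimes\xi);Y\big)$. Summing
  over $j$ gives \eqref{eq:factor}.
\end{proof}

\begin{Remark}
  \label{rmk:dictionary}
  In the language of \cite{Se, Wi2}, the sum $\sum\hh^j\PP_j$ is a
  version of the equivariant pair-of-pants product, and the maps
  $\Psi_j^m$ play the role of the inverse equivariant PSS map. Formula
  \eqref{eq:factor} is a cochain level counterpart of Wilkins' relation
  between these maps and $\QS$. Likewise, \eqref{eq:diagonal}
  corresponds to the fact, used in \cite{CGG2, Sh1}, that the
  equivariant PSS map agrees with the ordinary one modulo $\hh$. The
  cylinders coupled to flow lines are those which would define the
  equivariant differential. Here they are excluded by dimension and are
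  never counted.
\end{Remark}

\section{Proof of the main theorem}
\label{sec:proof}
Suppose that $\QS(\varpi)=\hh^{2n}\varpi$. In particular,
\begin{equation}
  \label{eq:undeformed}
  \QS_m(\varpi)=0 \text{ for } m<2n,\qquad \QS_{2n}(\varpi)=\varpi .
\end{equation}
In the first step we deduce the doubling inequality from this
assumption. In the second we show that the iterates of a pseudo-rotation
cannot all satisfy it.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}
  \label{eq:double}
  c\big(H^{\natural 2}\big)\geq 2c(H)
\end{equation}
whenever both $H$ and $H^{\natural 2}$ are minimal.

Minimality is an open condition and $c$ is continuous, so we may assume
that $H$ is generic. Fix $\eps>0$ and make the choices of Section
\ref{sec:pieces}. Take $G$ so close to $H^{\natural 2}$ that $G$ is
minimal and $c(G)<c(H^{\natural 2})+\eps$. Since $H$ is minimal,
$\xi=\Phi(\varpi)$, and every term of $\xi$ has action at least $c(H)$.
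By \eqref{eq:action}, every term of every $\xi_j$ has action greater
than $2c(H)-\eps$.

Since $G$ is minimal, every cochain in $\CF^*(G)$ is a cocycle, and
$\Psi$ is injective on cochains. If $m\leq 2n$ and $\xi_j=0$ for all
$j<m$, then \eqref{eq:factor} and \eqref{eq:diagonal} give
\[
  \QS_m(\varpi)=\Psi(\xi_m).
\]
By \eqref{eq:undeformed} and induction on $m$, we conclude that
$\xi_m=0$ for all $m<2n$, and then that $\Psi(\xi_{2n})=\varpi$. Thus
$\xi_{2n}=\Phi(\varpi)$ in $\CF^n(G)$, and so $c(G)>2c(H)-\eps$. Hence
$c(H^{\natural 2})>2c(H)-2\eps$, and \eqref{eq:double} follows by
letting $\eps\to0$.

\smallskip
\emph{Step 2.} The rest of the argument follows \cite{Sh2}. Let $H$
generate a pseudo-rotation. Then every $H^{\natural k}$ is minimal. It
therefore has as many orbits as $H$, and so all of its orbits are
iterates of orbits of $H$. Let $k$ run over the powers of two. Applying
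Step 1 to $H^{\natural k}$, with time rescaled, we see that the sequence
$c(H^{\natural k})/k$ is non-decreasing.

For each such $k$, choose a capped orbit $\bx_k$ of $H^{\natural k}$
with index $n$ and action $c(H^{\natural k})$. Since $H$ has finitely
many orbits, infinitely many of the $\bx_k$ are iterates of the same
one. Let $\bx=\bx_{k_0}$ be the first of these. Then, for arbitrarily
large $r$,
\[
  \bx_{rk_0}=\qq^l\bx^r\quad\text{for some } l=l(r)\in\Z .
\]
We have $\CA(\bx_{rk_0})\geq r\CA(\bx)=\CA(\bx^r)$, so $l\geq0$ by
\eqref{eq:recap}. Using \eqref{eq:recap} again and then \eqref{eq:mean},
we obtain
\[
  n=\mu(\bx_{rk_0})\geq\mu(\bx^r)>r\hmu(\bx)-n .
\]
But $\mu(\bx)=n$, so $\hmu(\bx)>0$ by \eqref{eq:mean}, and the
right-hand side tends to infinity with $r$. This contradiction proves
Theorem \ref{thm:main}. \hfill$\qed$

\end{document}
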